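\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\res}[2]{{\rm res}_{#1}^{#2}}
\newcommand{\tr}[2]{{\rm tr}_{#1}^{#2}}
\newcommand{\N}[2]{{\rm N}_{#1}^{#2}}
\newcommand{\burn}{\underline{A}}
\newcommand{\RU}{\underline{RU}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sr}[1]{\mathscr{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\gent}[1]{(\!(#1)\!)}
\newcommand{\Pt}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

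\title{The Spectrum of an Arbitrary Tambara Functor\\ of a Finite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the prime ideals of every Tambara functor $T$ on every finite group $G$, together with their inclusions and their topology. They are in natural bijection with the prime ideals of the ring $T(G/G)$. We also classify the prime ideals of every bi-incomplete Tambara functor, and compute the Krull dimension of every Tambara affine space.

\medskip
\noindent\emph{Keywords:} Tambara functor, Burnside ring, prime spectrum, geometric fixed points.

\noindent\emph{2020 MSC:} 19A22, 55P91, 13A15.
\end{abstract}

\section{Introduction}

This paper computes the spectrum of an arbitrary Tambara functor on a finite group, continuing work of Dress \cite{dress}, Lewis \cite{lewis}, Nakaoka \cite{nak12,nak14}, and Calle and Ginnett \cite{CG}. Nakaoka defines prime ideals of Tambara functors in \cite{nak12}, and in \cite{nak14} finds those of the Burnside Tambara functor $\burn_G$ when $G$ is a cyclic $p$-group. Calle and Ginnett construct primes $\fr{p}_{C,p}$ of $\burn_G$ for all finite $G$ and prove that there are no others when $G$ is cyclic. They observe that $\Spec(\burn_G)$ is then in bijection with the Zariski spectrum of the Burnside ring $A(G)$, although the two spaces are not homeomorphic for $G\neq e$. Calle, Chan, Mehrle, Quigley, Spitz and Van Niel \cite{CCMQSV} extend the calculation of $\Spec(\burn_G)$ to all finite groups.

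Less is known about other Tambara functors. Chan, Mehrle, Quigley, Spitz and Van Niel \cite{CMQSV} treat fixed-point Tambara functors, and for $G$ of prime order they give a ghost construction which covers the spectrum of any Tambara functor by two Zariski spectra. For general $G$ the spectrum is a spectral space, by Chan and Spitz \cite{CS} (see also Heard \cite{heard}). Wisdom \cite{wisdom} stratifies it by subgroups, and records Hill's question of how to recover it from the schemes $\Spec(T(G/H))$. Balchin, Quigley and Spitz \cite{BQS} study spectra of bi-incomplete Tambara functors, which have only some of the norms and transfers. They prove reduction theorems and compute examples over $C_p$, $C_{p^2}$ and $C_{pq}$.

We show that the bijection found by Calle and Ginnett exists for all finite groups and all Tambara functors, with no finiteness hypothesis on the functor. The statement uses operations $\sigma^G_{K,k}\colon T(G/K)\to T(G/G)$, for $1\le k\le |G:K|$, which behave like elementary symmetric polynomials: the first is the transfer and the last is the norm (Definition~\ref{def:sigma}).

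\begin{theorem}[Proposition~\ref{prop:formula} and Theorem~\ref{thm:main}]\label{thm:A}
Let $T$ be a Tambara functor on a finite group $G$. For a prime ideal $\fr r$ of the ring $T(G/G)$, put
\[
\sr P_{G,\fr r}(G/L)=\{x\in T(G/L)\mid \sigma^G_{K,k}(\res KL x)\in\fr r\text{ for all }K\le L,\ 1\le k\le |G:K|\}.
\]
Then $\fr r\mapsto\sr P_{G,\fr r}$ is a natural continuous bijection
\[
\Spec(T(G/G))\longrightarrow\Spec(T).
\]
The closed subsets of $\Spec(T)$ correspond exactly to the sets $V(\fr a)$, where $\fr a$ is an ideal of $T(G/G)$ stable under all the operations $\sigma^G_{K,k}\circ\res KG$.
\end{theorem}

We deduce this from a classification which also holds when norms or transfers are missing. Let $\Phi^HT$ be the quotient of $T(G/H)$ by the transfers from proper subgroups. A \emph{point} of $T$ is a pair $\xi=(H,\fr q)$ with $\fr q\in\Spec(\Phi^HT)$. Points can be pulled back along norms and conjugated, and we write $\eta\preccurlyeq\xi$ if $\eta$ arises from $\xi$ in this way. We call $\xi$ \emph{primitive} if $\fr q$ does not contain $\ker\res KH$ for any $K<H$ admitting a norm to $H$.

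\begin{theorem}[Theorems~\ref{thm:prime}, \ref{thm:contain}, \ref{thm:all} and \ref{thm:primitive}]\label{thm:B}
Let $T$ be a bi-incomplete Tambara functor on a finite group $G$. Each point $\xi$ determines a prime ideal $\sr P_\xi$ of $T$, given in Definition~\ref{def:P}, and the following hold.
\begin{enumerate}
\item[(i)] Every prime ideal of $T$ equals $\sr P_\xi$ for a primitive point $\xi$, unique up to conjugacy.
\item[(ii)] $\sr P_\xi\subseteq\sr P_{L,\fr r}$ if and only if $(\res KL)^{-1}(\fr s)\subseteq\fr r$ for some $(K,\fr s)\preccurlyeq\xi$ with $K\le L$.
\item[(iii)] A subset of $\Spec(T)$ is closed if and only if it is upward closed under inclusion and its preimage in each $\Spec(\Phi^HT)$ is Zariski closed.
\end{enumerate}
\end{theorem}

These theorems give an answer to Hill's question. Since $\Phi^H\burn_G=\ZZ$, they contain the calculations of \cite{nak14,CG,CCMQSV}, and they extend those calculations to every system of norms (Corollary~\ref{cor:burn}). They also show that Wisdom's strata are always closed, which was asked in \cite{wisdom} (Corollary~\ref{cor:strata}). Finally, they give the Krull dimensions of the free Tambara functors and of the representation ring Tambara functor $\RU_G$ for every $G$ (Corollary~\ref{cor:dim}); such dimensions were studied for $G=C_p$ in \cite{CMQSV}. Figure~\ref{fig} shows part of $\Spec(\RU_{C_3})$. This example disagrees with a statement in \cite{CMQSV}, as we explain in Remark~\ref{rem:RU}.

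\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node (a) at (0,2.2) {$\sr P_{C_3,(0)}$};
\node (b) at (0,0) {$\sr P_{e,(0)}$};
\node (c) at (3,1.3) {$\sr P_{C_3,(7,\omega-2)}$};
\node (d) at (6,2.2) {$\sr P_{C_3,(7,\omega-4)}$};
\node (e) at (6,0) {$\sr P_{e,(7)}$};
\node (f) at (-4,0) {$\sr P_{e,(3)}=\sr P_{C_3,(1-\omega)}$};
\draw[->] (a)--(b); \draw[->] (a)--(c); \draw[->] (a)--(d);
\draw[->] (c)--(e); \draw[->] (d)--(e); \draw[->] (b)--(e); \draw[->] (b)--(f);
\end{tikzpicture}
\caption{\textbf{The primes of $\RU_{C_3}$ over $0$, $3$ and $7$.} Here $\Phi^e=\ZZ$ and $\Phi^{C_3}=\ZZ[\omega]$, with $\omega$ a primitive cube root of unity. Arrows are inclusions. The only point which is not primitive is $(C_3,(1-\omega))$.}
\label{fig}
\end{figure}

\subsection*{Outline.}
Section~\ref{sec:back} fixes conventions and introduces marks for an arbitrary Tambara functor. In Section~\ref{sec:primes} we intersect the kernels of these marks, as Calle and Ginnett do for $\burn_G$, to obtain prime ideals. Section~\ref{sec:sigma} uses the operations $\sigma$ to compare different levels. In Section~\ref{sec:calc} a compactness argument shows that we have found all the primes, and we decide when two of them coincide. Section~\ref{sec:ex} contains the applications, and Section~\ref{sec:further} shows that Theorem~\ref{thm:A} does not extend to profinite groups.

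\section{Background: Tambara Ideals and Geometric Fixed Points}\label{sec:back}

\subsection{Tambara functors and their prime ideals}

Until Section~\ref{sec:further}, $G$ is a finite group. All $G$-sets are finite and all rings are commutative. We work with bi-incomplete Tambara functors \cite{BH,chan}. A reader interested only in ordinary Tambara functors \cite{tambara} may read both $\to_m$ and $\to_a$ below as $\le$, and regard every map as admissible.

A \emph{transfer system} is a conjugation-invariant partial order $\to$ on the subgroups of $G$ such that $K\to H$ implies $K\le H$ and $K\cap L\to L$ for all $L\le H$. Fix two transfer systems $\to_m$ and $\to_a$. A $G$-map $f\colon X\to Y$ is \emph{$m$-admissible} if the stabilizers satisfy $G_u\to_m G_{f(u)}$ for all $u\in X$, and \emph{$a$-admissible} maps are defined in the same way. Each class contains injections and fold maps, and is closed under composition and pullback.

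Given $A\xrightarrow{p}X\xrightarrow{f}Y$, let $B$ be the $G$-set of pairs $(v,s)$ where $v\in Y$ and $s$ is a section of $p$ over $f^{-1}(v)$. Evaluation and the two projections give maps
\begin{equation}\label{eq:exp}
A\xleftarrow{\ \lambda\ }X\times_YB\xrightarrow{\ \rho\ }B\xrightarrow{\ q\ }Y .
\end{equation}
We assume that the two transfer systems are \emph{compatible}: $q$ is $a$-admissible whenever $p$ is $a$-admissible and $f$ is $m$-admissible.

\begin{definition}
A \emph{bi-incomplete Tambara functor} $T$ consists of rings $T(X)$ with $T(X\sqcup Y)=T(X)\times T(Y)$, ring maps $f^*$ for all $G$-maps $f$, additive maps $f_+$ for $a$-admissible $f$, and multiplicative maps $f_\bullet$ for $m$-admissible $f$. The maps $f^*$ are contravariantly functorial. The maps $f_+$ and $f_\bullet$ are covariantly functorial, satisfy base change for pullback squares, and give the sum and the product when $f$ is a fold map. Finally, $f_\bullet p_+=q_+\rho_\bullet\lambda^*$ in the situation of \eqref{eq:exp}. If $\to_m$ and $\to_a$ are both the inclusion order, we call $T$ \emph{complete}, or simply a \emph{Tambara functor}.
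\end{definition}

The axioms imply Frobenius reciprocity, $f_+(x\cdot f^*y)=f_+(x)\cdot y$. We write $\res KH$, $\tr KH$ and $\N KH$ for the operations attached to $G/K\to G/H$, and $c_g\colon T(G/H)\to T(G/gHg^{-1})$ for conjugation. A fixed point $u\in X^K$ determines a $G$-map $u_K\colon G/K\to X$, and hence a ring map $u_K^*\colon T(X)\to T(G/K)$. For $f\colon X\to Y$ and $v\in Y^K$, base change along $v_K$ gives
\begin{equation}\label{eq:mackey}
v_K^*f_+x=\sum_{[u]\in K\backslash f^{-1}(v)}\tr{K_u}K(u_{K_u}^*x),\qquad
v_K^*f_\bullet x=\prod_{[u]\in K\backslash f^{-1}(v)}\N{K_u}K(u_{K_u}^*x),
\end{equation}
whenever the left sides are defined. Here $K_u$ is the stabilizer of $u$ in $K$.

\begin{definition}[cf.\ \cite{nak12,BQS}]
An \emph{ideal} $\sr I$ of $T$ is a family of ideals $\sr I(X)\subseteq T(X)$ preserved by all $f^*$, all $f_+$, and all $f_\bullet$ with $f$ surjective. It is determined by its values on orbits. We write $\gent S$ for the ideal generated by a set $S$ of elements, and $\sr I\sr J$ for the ideal generated by the products $\sr I(X)\sr J(X)$. An ideal $\sr P\ne T$ is \emph{prime} if $\sr I\sr J\subseteq\sr P$ forces $\sr I\subseteq\sr P$ or $\sr J\subseteq\sr P$. The \emph{spectrum} $\Spec(T)$ is the set of primes, with closed sets $V(\sr I)=\{\sr P\mid\sr I\subseteq\sr P\}$.
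\end{definition}

Through Section~\ref{sec:calc}, $T$ is an arbitrary bi-incomplete Tambara functor unless we say that it is complete.

\subsection{Geometric fixed points, points, and marks}

The ring of \emph{geometric fixed points}, or Brauer quotient, is
\[
\Phi^HT=T(G/H)\Big/\sum_{K\to_aH,\ K\ne H}\tr KH\,T(G/K).
\]
For $T=\burn_G$ the quotient map is the mark homomorphism $A(H)\to\ZZ$, $X\mapsto|X^H|$. These quotients serve as ghost coordinates in \cite{thevenaz} and, for $G=C_p$, in \cite{CMQSV}. The next lemma is a standard form of Tambara reciprocity.

\begin{lemma}\label{lem:norm}
If $K\to_mH$, then $\N KH$ induces a ring homomorphism $\Phi^KT\to\Phi^HT$.
\end{lemma}

\begin{proof}
Let $p\colon A\to G/K$ be $a$-admissible, and form \eqref{eq:exp} for $f\colon G/K\to G/H$. The orbits of $B$ which map isomorphically to $G/H$ correspond to $H$-equivariant sections of $p$ over $H/K$, that is, to elements of $p^{-1}(eK)^K$. Every other orbit contributes a transfer from a proper subgroup. Therefore
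\[
\N KH(p_+z)=\sum_{u\in p^{-1}(eK)^K}\N KH(u_K^*z)\quad\text{in }\Phi^HT.
\]
The case $A=G/K\sqcup G/K$ shows that the multiplicative map $T(G/K)\to\Phi^HT$ is additive. The case $A=G/J$ with $J<K$ shows that it kills proper transfers.
\end{proof}

\begin{definition}
A \emph{point} of $T$ is an element $\xi=(H,\fr q)$ of the space
\[
\Pt(T)=\coprod_{H\le G}\Spec(\Phi^HT).
\]
We regard $\fr q$ as a prime of $T(G/H)$ and write $R_\xi=T(G/H)/\fr q$. For $g\in G$ and $K\to_mH$, define points
\[
{}^g\xi=(gHg^{-1},c_g\fr q),\qquad \xi|_K=\big(K,(\N KH)^{-1}(\fr q)\big).
\]
Write $\eta\preccurlyeq\xi$ if $\eta={}^g(\xi|_K)$ for some $g$ and $K$. For $K\to_mH$ and $u\in X^K$, the \emph{mark} $\varphi_\xi^{K,u}$ is the ring homomorphism
\[
\varphi_\xi^{K,u}\colon T(X)\to R_\xi,\qquad x\mapsto\N KH(u_K^*x)\bmod\fr q.
\]
\end{definition}

The relation $\preccurlyeq$ is transitive, because norms compose and commute with conjugation.

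\begin{lemma}\label{lem:marks}
Let $\xi=(H,\fr q)$ be a point, $K\to_mH$, and $f\colon X\to Y$ a $G$-map. Let $v\in Y^K$ and $F=f^{-1}(v)$. Then
\begin{enumerate}
\item[(i)] $\varphi_\xi^{K,u}(f^*y)=\varphi_\xi^{K,f(u)}(y)$ for all $u\in X^K$;
\item[(ii)] $\varphi_\xi^{K,v}(f_+x)=\sum_{u\in F^K}\varphi_\xi^{K,u}(x)$ if $f$ is $a$-admissible;
\item[(iii)] $\varphi_\xi^{K,v}(f_\bullet x)=\prod_{[u]\in K\backslash F}\varphi_\xi^{K_u,u}(x)$ if $f$ is $m$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is functoriality. For the other two, apply the ring map $T(G/K)\to\Phi^KT\to R_\xi$ of Lemma~\ref{lem:norm} to \eqref{eq:mackey}. In (iii) we have $K_u\to_mK\to_mH$, so the marks on the right are defined.
\end{proof}

\section{A Family of Prime Ideals}\label{sec:primes}

The following definition reduces to \cite[Definition 3.1]{CG} when $T=\burn_G$.

\begin{definition}\label{def:P}
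For a point $\xi=(H,\fr q)$, define $\sr P_\xi=\sr P_{H,\fr q}$ by
\[
\sr P_\xi(X)=\bigcap_{K\to_mH}\ \bigcap_{u\in X^K}\ker\varphi_\xi^{K,u},
\]
where an empty intersection means $T(X)$.
\end{definition}

For a point $\eta=(K,\fr s)$ and $K\le L$, let $\pi_L(\eta)$ be the prime $(\res KL)^{-1}(\fr s)$ of $T(G/L)$. A coset $u=g^{-1}L$ is fixed by $K$ exactly when $gKg^{-1}\le L$, and then $\ker\varphi_\xi^{K,u}=\pi_L({}^g(\xi|_K))$. Thus we have a finite intersection
\begin{equation}\label{eq:P}
\sr P_\xi(G/L)=\bigcap_{\eta=(K,\fr s)\preccurlyeq\xi,\ K\le L}\pi_L(\eta).
\end{equation}
In particular, $\eta\preccurlyeq\xi$ implies $\sr P_\xi\subseteq\sr P_\eta$, and conjugate points give the same $\sr P_\xi$.

\begin{theorem}\label{thm:prime}
For every point $\xi=(H,\fr q)$, $\sr P_\xi$ is a prime ideal of $T$. An ideal $\sr I$ is contained in $\sr P_\xi$ if and only if $\sr I(G/H)\subseteq\fr q$.
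\end{theorem}

\begin{proof}
Lemma~\ref{lem:marks} shows that $\sr P_\xi$ is an ideal, since the product in (iii) is nonempty when $f$ is surjective. We have $\sr P_\xi(G/H)\subseteq\ker\varphi_\xi^{H,eH}=\fr q$. This shows that $\sr P_\xi$ is proper and gives one implication. Conversely, suppose $\sr I(G/H)\subseteq\fr q$ and $x\in\sr I(X)$. Every element $\N KH(u_K^*x)$ lies in $\sr I(G/H)$, so $x\in\sr P_\xi(X)$.

Now if $\sr I\sr J\subseteq\sr P_\xi$, then $\sr I(G/H)\sr J(G/H)\subseteq\fr q$. One of the two factors lies in $\fr q$, and so $\sr I$ or $\sr J$ lies in $\sr P_\xi$.
\end{proof}

A prime of $T(G/L)$ determines a prime of $T$ even if it does not contain the transfers. The proof borrows the idea of a defect group from the theory of Green functors (cf.\ \cite{lewis,thevenaz}).

\begin{proposition}\label{prop:defect}
Let $L\le G$ and let $\fr r$ be any prime of $T(G/L)$. There is a point $\xi=(H,\fr q)$ with $H\le L$ and $\pi_L(\xi)=\fr r$ such that, for all ideals $\sr I$,
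\[
\sr I\subseteq\sr P_\xi\iff\sr I(G/L)\subseteq\fr r .
\]
\end{proposition}

\begin{proof}
Choose $H$ of least order with $H\to_aL$ and $\tr HL\,T(G/H)\not\subseteq\fr r$; the subgroup $L$ itself has these properties. Consider the ideal
\[
\fr j=\{x\in T(G/H)\mid\tr HL(bx)\in\fr r\text{ for all }b\in T(G/H)\}.
\]
If $K\to_aH$ is proper, then $\tr HL(b\cdot\tr KHz)=\tr KL(\res KH(b)\cdot z)\in\fr r$ by minimality. So $\fr j$ contains the proper transfers. Since $\tr HL(b\cdot\res HLy)=\tr HL(b)\cdot y$ and $\fr r$ is prime, we also have $(\res HL)^{-1}(\fr j)=\fr r$. The domain $T(G/L)/\fr r$ therefore embeds in $T(G/H)/\fr j$. Inverting its nonzero elements and choosing a prime of the resulting nonzero ring, we find a prime $\fr q\supseteq\fr j$ with $(\res HL)^{-1}(\fr q)=\fr r$.

If $\sr I(G/L)\subseteq\fr r$, then $\sr I(G/H)\subseteq\fr j\subseteq\fr q$. If $\sr I(G/H)\subseteq\fr q$, then $\sr I(G/L)\subseteq(\res HL)^{-1}(\fr q)=\fr r$. Now apply Theorem~\ref{thm:prime}.
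\end{proof}

\begin{definition}
For a prime $\fr r$ of $T(G/L)$, let $\sr P_{L,\fr r}$ be the largest ideal of $T$ whose value at $G/L$ lies in $\fr r$.
\end{definition}

By Proposition~\ref{prop:defect} this ideal exists and is prime. By Theorem~\ref{thm:prime} the notation agrees with Definition~\ref{def:P} when $(L,\fr r)$ is a point. We can now read off the containment rules.

\begin{theorem}\label{thm:contain}
Let $\xi$ be a point and $\fr r$ a prime of $T(G/L)$. Then $\sr P_\xi\subseteq\sr P_{L,\fr r}$ if and only if there is a point $\eta=(K,\fr s)\preccurlyeq\xi$ with $K\le L$ and $\pi_L(\eta)\subseteq\fr r$. Any such $\eta$ satisfies $\sr P_\xi\subseteq\sr P_\eta\subseteq\sr P_{L,\fr r}$.
\end{theorem}

\begin{proof}
The inclusion holds exactly when the prime $\fr r$ contains the finite intersection \eqref{eq:P}, that is, when it contains one of the terms. For the last assertion, note that $\sr P_\eta(G/L)\subseteq\pi_L(\eta)\subseteq\fr r$.
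\end{proof}

\section{Describing the Ideals in Terms of Symmetric Operations}\label{sec:sigma}

We next show that whether an ideal lies in $\sr P_{K,\fr s}$ can be tested at any level which receives a norm from $K$. To do so we use all the homogeneous components of $\N KL(1+x)$, a device familiar from group cohomology (cf.\ \cite{evens}).

\begin{definition}\label{def:sigma}
Let $K\to_mL$, let $f\colon G/K\to G/L$ be the projection, and let $0\le k\le|L:K|$. Put
\[
B_k=\{(v,S)\mid v\in G/L,\ S\subseteq f^{-1}(v),\ |S|=k\},\qquad Z_k=\{(v,S,u)\mid (v,S)\in B_k,\ u\in S\}.
\]
Using the projections $G/K\xleftarrow{\lambda}Z_k\xrightarrow{\rho}B_k\xrightarrow{q}G/L$, define
\[
\sigma^L_{K,k}=q_+\rho_\bullet\lambda^*\colon T(G/K)\to T(G/L).
\]
\end{definition}

The set $\coprod_kB_k$ is the set $B$ of \eqref{eq:exp} for the fold map $G/K\sqcup G/K\to G/K$, so $q$ is $a$-admissible. The map $\rho$ is an injection followed by a pullback of $f$, so it is $m$-admissible. We have $\sigma^L_{K,0}(x)=1$. For $k\ge1$ the map $\rho$ is surjective, and hence
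\begin{equation}\label{eq:stable}
\sigma^L_{K,k}(\sr I(G/K))\subseteq\sr I(G/L)\quad\text{for every ideal }\sr I.
\end{equation}

\begin{lemma}\label{lem:poly}
Let $K\to_mL$ and $x\in T(G/K)$, and let $\xi=(H,\fr q)$ be a point with $H\le L$. In $R_\xi[t]$ we have
\[
\sum_{k=0}^{|L:K|}\varphi_\xi^{H,eL}(\sigma^L_{K,k}x)\,t^k=\prod_{[u]\in H\backslash(L/K)}\Big(1+\varphi_\xi^{H_u,u}(x)\,t^{|H:H_u|}\Big).
\]
Consequently, if $\sigma^L_{K,k}x\in\pi_L(\xi)$ for all $k\ge1$, then $\varphi_\xi^{H_u,u}(x)=0$ for all $u\in L/K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:marks}, the coefficient of $t^k$ on the left is
\[
\sum_S\ \prod_{[u]\in H\backslash S}\varphi_\xi^{H_u,u}(x),
\]
where $S$ runs over the $H$-stable subsets of $L/K$ of size $k$. These subsets are the unions of orbits of total size $k$, so this is also the coefficient on the right. Under the last hypothesis the left side is $1$. Since $R_\xi$ is a domain, every factor on the right then has degree zero.
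\end{proof}

Finiteness properties of restriction maps related to part (ii) below are studied, for complete $T$, in \cite{CMQSV,sun}.

\begin{proposition}\label{prop:descent}
Let $K\to_mL$.
\begin{enumerate}
\item[(i)] If $\fr s$ is a prime of $T(G/K)$ and $\fr r=(\res KL)^{-1}(\fr s)$, then $\sr P_{K,\fr s}=\sr P_{L,\fr r}$.
\item[(ii)] The ring map $\res KL$ is integral. Hence a prime of $T(G/L)$ is the preimage of a prime of $T(G/K)$ if and only if it contains $\ker\res KL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $\fr s$, use Proposition~\ref{prop:defect} to choose a point $\xi=(H,\fr q)$ with $H\le K$ and $\pi_K(\xi)=\fr s$. Then $\pi_L(\xi)=\fr r$. The coset $eK$ is fixed by $H$, and $\ker\varphi_\xi^{H,eK}=\fr s$.

(i) We must show that $\sr I(G/K)\subseteq\fr s$ if and only if $\sr I(G/L)\subseteq\fr r$. The forward implication follows by restriction. If $\sr I(G/L)\subseteq\fr r$ and $x\in\sr I(G/K)$, then \eqref{eq:stable} and Lemma~\ref{lem:poly} give $\varphi_\xi^{H,eK}(x)=0$, so $x\in\fr s$.

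(ii) Let $n=|L:K|$ and $x\in T(G/K)$, and consider the monic polynomial
\[
\chi(t)=\sum_{k=0}^n\res KL(\sigma^L_{K,k}x)\,t^{n-k}.
\]
Reversing the coefficients in Lemma~\ref{lem:poly}, we see that the image of $\chi$ under $\varphi_\xi^{H,eK}$ is divisible by $t+\varphi_\xi^{H,eK}(x)$. Thus $\chi(-x)\in\fr s$. This holds for every prime $\fr s$, so $\chi(-x)$ is nilpotent and $-x$ is a root of a power of $\chi$. The second assertion is the lying over theorem.
\end{proof}

In the complete case we obtain the formula of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:formula}
Let $T$ be complete, $\fr r$ a prime of $T(G/G)$, and $x\in T(G/L)$. Then $x\in\sr P_{G,\fr r}(G/L)$ if and only if $\sigma^G_{K,k}(\res KLx)\in\fr r$ for all $K\le L$ and $k\ge1$.
\end{proposition}

\begin{proof}
The condition is necessary by \eqref{eq:stable}. Suppose it holds, and choose a point $\xi=(H,\fr q)$ with $\pi_G(\xi)=\fr r$ and $\sr P_\xi=\sr P_{G,\fr r}$. By \eqref{eq:P} we must show that $x\in\pi_L(\eta)$ whenever $\eta=(K,\fr s)\preccurlyeq\xi$ and $K\le L$. Conjugating $\xi$ changes neither $\pi_G(\xi)$ nor $\sr P_\xi$, so we may assume $K\le H$ and $\eta=\xi|_K$. Apply Lemma~\ref{lem:poly} to $K\le G$, the element $\res KLx$, and $u=eK$. It gives $\N KH(\res KLx)\in\fr q$, which says that $x\in\pi_L(\eta)$.
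\end{proof}

\section{Calculating the Spectrum for a Finite Group}\label{sec:calc}

Two lemmas are needed to show that our family is the whole spectrum. The first is proved for complete $T$ in \cite{CMQSV}; see also \cite{CS} and, for the bi-incomplete setting, \cite[\S3]{BQS}. We include a proof, based on Nakaoka's description of generated ideals \cite{nak12} and on the finiteness of the set of translates, which is also used in \cite{CS}.

\begin{lemma}\label{lem:radical}
If $\sr P$ is a prime ideal of $T$, then each $\sr P(G/L)$ is a radical ideal.
\end{lemma}

\begin{proof}
Suppose $x^r\in\sr P(G/L)$. A \emph{translate} of $x$ in $T(G/H)$ is an element $\N KH(u_K^*x)$ with $K\to_mH$ and $u\in(G/L)^K$. There are finitely many translates, and the $r$th power of each lies in $\sr P$. For $n\geq 1$, let $M_n(X)$ be the set of $z\in T(X)$ such that, for all $H$ and $v\in X^H$, the element $v_H^*z$ is a multiple of a product of $n$ translates, with repetitions allowed. Then $x\in M_1(G/L)$ and $M_n(X)M_k(X)\subseteq M_{n+k}(X)$. By the pigeonhole principle, $M_n\subseteq\sr P$ for large $n$.

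The family $M_n$ is closed under restriction and under multiplication by elements of $T$, and $M_n(X\sqcup Y)=M_n(X)\times M_n(Y)$. It is closed under norms along surjections by \eqref{eq:mackey}, because the norm of a translate is a translate. Put
\[
\sr J_n(X)=\{p_+z\mid p\colon A\to X\text{ is $a$-admissible},\ z\in M_n(A)\}.
\]
This family is closed under sums and transfers by construction, under multiplication by elements of $T$ by Frobenius reciprocity, and under restriction by base change. It is closed under norms along surjections $f$ because $f_\bullet p_+=q_+\rho_\bullet\lambda^*$, where $\rho$ is a pullback of $f$. So $\sr J_n$ is an ideal.

By Frobenius reciprocity and base change, $p_+z\cdot p'_+z'$ is the transfer from $A\times_XA'$ of the product of the restrictions of $z$ and $z'$. Hence $\sr J_n\sr J_k\subseteq\sr J_{n+k}$. Since $\sr J_n\subseteq\sr P$ for large $n$ and $\sr P$ is prime, we get $\sr J_1\subseteq\sr P$. Therefore $x\in\sr P(G/L)$.
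\end{proof}

\begin{remark}
The proof shows that $\sr J_1=\gent x$. The same computation with products shows that $\gent x\gent y\subseteq\sr I$ if and only if, at every level, $\sr I$ contains each product of a translate of $x$ with a translate of $y$. So in the bi-incomplete setting too, our definition of a prime agrees with Nakaoka's elementwise criterion, denoted $Q$ in \cite{CG}.
\end{remark}

\begin{lemma}\label{lem:compact}
Let $Y\subseteq\Pt(T)$ be closed, and let $\sr P$ be a prime containing $\bigcap_{\xi\in Y}\sr P_\xi$. Then $\sr P\supseteq\sr P_\xi$ for some $\xi\in Y$.
\end{lemma}

\begin{proof}
The space $\Pt(T)=\Spec(\prod_H\Phi^HT)$ is compact in its constructible topology \cite[Tag 0901]{stacks}. Zariski closed sets and principal open sets are closed in that topology. For $x\in T(G/L)$, let $U(x)=\{\xi\mid x\notin\sr P_\xi(G/L)\}$. It meets $\Spec(\Phi^HT)$ in the union of the principal open sets defined by the finitely many translates of $x$. So $Y\cap U(x)$ is closed in the constructible topology.

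Let $x_1,\dots,x_n$ be elements outside $\sr P$, at any levels. Since $\sr P$ is prime, it does not contain $\gent{x_1}\cdots\gent{x_n}$. Hence some $\sr P_\xi$ with $\xi\in Y$ does not contain this product, and then $\xi\in U(x_i)$ for every $i$. By compactness, some $\xi\in Y$ lies in $U(x)$ for all $x$ outside $\sr P$. This says that $\sr P_\xi\subseteq\sr P$.
\end{proof}

\begin{theorem}\label{thm:all}
The map $\Pt(T)\to\Spec(T)$, $\xi\mapsto\sr P_\xi$, is a continuous surjection. A subset of $\Spec(T)$ is closed if and only if it is upward closed under inclusion and its preimage is closed.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:prime} the preimage of $V(\sr I)$ is $\{(H,\fr q)\mid\sr I(G/H)\subseteq\fr q\}$, which is closed. So the map is continuous.

Let $\sr P$ be prime and let $Y$ be the preimage of $V(\sr P)$. If $x\in T(G/L)$ is not in $\sr P$, then Lemma~\ref{lem:radical} gives a prime $\fr r\supseteq\sr P(G/L)$ with $x\notin\fr r$. The ideal $\sr P_{L,\fr r}$ contains $\sr P$ but not $x$, and it has the form $\sr P_\xi$ by Proposition~\ref{prop:defect}. Thus $\sr P=\bigcap_{\xi\in Y}\sr P_\xi$. Lemma~\ref{lem:compact} now gives $\xi\in Y$ with $\sr P_\xi\subseteq\sr P$, and so $\sr P=\sr P_\xi$.

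Closed sets have the two stated properties. Conversely, let $Z$ be upward closed with closed preimage $Y$. Then $Z\subseteq V(\bigcap_{\xi\in Y}\sr P_\xi)$ by surjectivity, and the reverse inclusion holds by Lemma~\ref{lem:compact}.
\end{proof}

It remains to decide when two points give the same prime.

\begin{definition}
A point $(H,\fr q)$ is \emph{primitive} if $\ker\res KH\not\subseteq\fr q$ for every $K\to_mH$ with $K\ne H$.
\end{definition}

The primitive points form an open subset of $\Pt(T)$. Every other point can be replaced by one with a smaller subgroup.

\begin{lemma}\label{lem:smaller}
If $\xi=(H,\fr q)$ is not primitive, there is a point $\eta=(J,\fr t)$ with $J<H$, $\pi_H(\eta)=\fr q$ and $\sr P_\eta=\sr P_\xi$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:descent} there are a proper subgroup $K\to_mH$ and a prime $\fr s$ of $T(G/K)$ with $\fr q=(\res KH)^{-1}(\fr s)$ and $\sr P_\xi=\sr P_{K,\fr s}$. Apply Proposition~\ref{prop:defect} to $\fr s$.
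\end{proof}

\begin{theorem}\label{thm:primitive}
The map $\xi\mapsto\sr P_\xi$ induces a bijection from the set of conjugacy classes of primitive points to $\Spec(T)$.
\end{theorem}

\begin{proof}
Fix a prime $\sr P$, and say that $\xi$ \emph{represents} $\sr P$ if $\sr P_\xi=\sr P$. By Theorem~\ref{thm:all} we can choose a representative $\eta=(D,\fr s)$ with $|D|$ least. It is primitive by Lemma~\ref{lem:smaller}. Let $\xi=(H,\fr q)$ be any primitive representative. We must show that it is conjugate to $\eta$.

We first show that $\eta\preccurlyeq\xi$. Theorem~\ref{thm:contain}, applied to $\sr P_\xi\subseteq\sr P_\eta$, gives a representative $\eta'\preccurlyeq\xi$ whose subgroup lies in $D$ and which satisfies $\pi_D(\eta')\subseteq\fr s$. By minimality, $\eta'=(D,\fr s')$ with $\fr s'\subseteq\fr s$. The same argument applied to $\sr P_\eta\subseteq\sr P_{\eta'}$ gives $g\in N_G(D)$ with $c_g\fr s\subseteq\fr s'$. So $c_g\fr s\subseteq\fr s'\subseteq\fr s$, and these are equalities because $g$ has finite order. Thus $\eta=\eta'\preccurlyeq\xi$. After conjugating $\eta$, we may assume that $D\to_mH$ and $\eta=\xi|_D$.

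Next apply Theorem~\ref{thm:contain} to $\sr P_\eta\subseteq\sr P_\xi$. We obtain a representative $\zeta=(K,\fr t)\preccurlyeq\eta$ with $K\le H$ and $\pi_H(\zeta)\subseteq\fr q$. By minimality $|K|=|D|$. We claim that $K=D$.

If not, then $J=K\cap D$ has order less than $|D|$, and $J\to_mK$. The prime $\sr P_{\zeta|_J}$ contains $\sr P$, and strictly so by minimality. By Theorem~\ref{thm:prime} there is an element
\[
x\in\sr P_{\zeta|_J}(G/D)\setminus\fr s .
\]
Since $\eta=\xi|_D$, we have $\N DHx\notin\fr q$. On the other hand, Lemma~\ref{lem:marks}(iii) expresses $\varphi_\zeta^{K,eH}(\N DHx)$ as a product with $\varphi_\zeta^{J,eD}(x)$ as a factor. This factor vanishes, because $x\in\pi_D(\zeta|_J)$. Hence $\N DHx\in\pi_H(\zeta)\subseteq\fr q$, a contradiction.

So $K=D$, and $\ker\res DH\subseteq\pi_H(\zeta)\subseteq\fr q$. As $\xi$ is primitive and $D\to_mH$, we conclude that $D=H$ and $\xi=\eta$.
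\end{proof}

This completes the proof of Theorem~\ref{thm:B}. We now specialize to ordinary Tambara functors.

\begin{theorem}\label{thm:main}
Let $T$ be complete. Then $\fr r\mapsto\sr P_{G,\fr r}$ is a continuous bijection $\Spec(T(G/G))\to\Spec(T)$, natural in $T$. A subset of $\Spec(T(G/G))$ has closed image if and only if it equals $V(\fr a)$ for an ideal $\fr a$ stable under $\sigma^G_{K,k}\circ\res KG$ for all $K\le G$ and $k\ge1$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:descent}(i) gives $\sr P_\xi=\sr P_{G,\pi_G(\xi)}$ for every point $\xi$, so the map is surjective by Theorem~\ref{thm:all}. By Proposition~\ref{prop:defect} and repeated use of Lemma~\ref{lem:smaller}, any two primes of $T(G/G)$ can be written as $\pi_G(\xi)$ and $\pi_G(\xi')$ with $\xi$ and $\xi'$ primitive. If they have the same image, then $\xi$ and $\xi'$ are conjugate by Theorem~\ref{thm:primitive}, and so $\pi_G(\xi)=\pi_G(\xi')$. Thus the map is injective. It is natural by Proposition~\ref{prop:formula}, since morphisms commute with restrictions and with the operations $\sigma$.

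The preimage of $V(\sr I)$ is $V(\sr I(G/G))$, and $\sr I(G/G)$ is stable by \eqref{eq:stable}. In particular the map is continuous. Conversely, let $\fr a$ be stable. Since $\sigma^G_{G,1}$ is the identity, Proposition~\ref{prop:formula} shows that $\fr a\subseteq\sr P_{G,\fr r}(G/G)$ if and only if $\fr a\subseteq\fr r$. So the image of $V(\fr a)$ is $V(\gent{\fr a})$.
\end{proof}

The containment rules also simplify in this case.

\begin{corollary}\label{cor:contain}
Let $T$ be complete, $\xi$ a point, and $(L,\fr r)$ a primitive point. Then $\sr P_\xi\subseteq\sr P_{L,\fr r}$ if and only if $(L,\fr s)\preccurlyeq\xi$ for some $\fr s\subseteq\fr r$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:contain} we have $\ker\res KL\subseteq\pi_L(\eta)\subseteq\fr r$, which forces $K=L$.
\end{proof}

\section{Examples and Consequences}\label{sec:ex}

\subsection{The Burnside functor with an arbitrary system of norms}

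Any transfer system $\to_m$ is compatible with the choice of inclusion for $\to_a$. So we may regard $\burn_G$ as having all transfers but only the norms allowed by $\to_m$. For $K\le L$ and $p$ prime or zero, let $\varphi^K_{L,p}\colon A(L)\to\ZZ/p\ZZ$ count $K$-fixed points. For $p$ prime, let $O^p(L)$ be the smallest normal subgroup of $L$ of $p$-power index, and put $O^0(L)=L$.

\begin{corollary}\label{cor:burn}
For any finite group $G$ and any transfer system $\to_m$, the primes of $\burn_G$ are the ideals $\sr P_{H,p}$, for $H\le G$ and $p$ prime or zero, given by
\[
\sr P_{H,p}(G/L)=\bigcap_K\ker\varphi^K_{L,p},
\]
where $K$ runs over the subgroups of $L$ which are $G$-conjugate to some $K'\to_mH$. Moreover:
\begin{enumerate}
\item[(i)] $\sr P_{H,p}\subseteq\sr P_{L,q}$ if and only if $p\in\{0,q\}$ and one of these subgroups $K$ contains $O^q(L)$;
\item[(ii)] each prime comes from exactly one conjugacy class of pairs $(H,p)$ such that no proper subgroup $K\to_mH$ contains $O^p(H)$.
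\end{enumerate}
\end{corollary}

\begin{proof}
Each $\Phi^H\burn_G$ is $\ZZ$, so the maps of Lemma~\ref{lem:norm} are identities. The list of primes follows from Theorem~\ref{thm:all} and \eqref{eq:P}. By Dress's theorem \cite[\S5]{dress}, for $K\le L$ we have $\ker\varphi^K_{L,p}\subseteq\ker\varphi^L_{L,q}$ if and only if $p\in\{0,q\}$ and $O^q(L)\le K$. With Theorem~\ref{thm:contain} this gives (i). Since $\ker\res KH=\bigcap_{J\le K}\ker\varphi^J_{H,0}$, it also identifies the primitive points as the pairs in (ii).
\end{proof}

When all norms are present, $\sr P_{H,p}$ is the ideal $\fr p_{H,p}$ of \cite{CG}, and we recover the calculation of \cite{CCMQSV}. When there are none, we recover Lewis's primes of the Burnside Green functor \cite[\S6]{lewis}.

\subsection{Closed strata and Krull dimension}

From now on $T$ is complete. Wisdom \cite{wisdom} defines the \emph{$H$th stratum} of $\Spec(T)$ as the set of primes $\iota^{-1}(\mathrm{CoInd}_H^G\sr Q)$, where $\sr Q$ is a prime of $\mathrm{Res}^G_HT$ and $\iota\colon T\to\mathrm{CoInd}_H^G\mathrm{Res}_H^GT$ is the unit. At a $G$-set $X$, the map $\iota$ is restriction along $G\times_HX\to X$.

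\begin{corollary}\label{cor:strata}
The $H$th stratum of $\Spec(T)$ is the closed set $V(\ker\iota)$.
\end{corollary}

\begin{proof}
The ideal $\iota^{-1}(\mathrm{CoInd}_H^G\sr Q)$ is the largest ideal of $T$ whose restriction to $H$ lies in $\sr Q$. By Theorem~\ref{thm:main} for the group $H$, the stratum therefore consists of the ideals $\sr P_{H,\fr s}$ with $\fr s\in\Spec(T(G/H))$. By Proposition~\ref{prop:descent} these are the $\sr P_{G,\fr r}$ such that $\fr r$ contains $\ker\res HG=(\ker\iota)(G/G)$.
\end{proof}

Following \cite{BQS,chan26}, call $T$ \emph{multiplicatively cohomological} if $\N KH\res KHy=y^{|H:K|}$ for all $K\le H$ and all $y$. Fixed-point Tambara functors have this property, and for them the next result is \cite[Theorem B]{CMQSV}.

\begin{corollary}
If $T$ is multiplicatively cohomological, then the bijection of Theorem~\ref{thm:main} is a homeomorphism.
\end{corollary}

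\begin{proof}
The hypothesis gives $\pi_G(\xi|_K)=\pi_G(\xi)$ for all $\xi$ and $K$. So $\sr P_{G,\fr r}(G/G)=\fr r$ by \eqref{eq:P}, and the image of any closed set $V(\fr a)$ is $V(\gent{\fr a})$.
\end{proof}

Let $\dim T$ be the supremum of the lengths of chains of primes of $T$, and let $\ell(H)$ be the greatest length of a chain of subgroups of $H$.

\begin{theorem}\label{thm:dim}
Suppose that $T\ne0$ and that every $\Phi^HT$ is a finitely generated ring. Then
\[
\dim T\le\max\{\dim R_\xi+\ell(H)\mid\xi=(H,\fr q)\text{ primitive}\}.
\]
Every point with $|G|\ne0$ in $R_\xi$ is primitive, and equality holds if the maximum is attained at such a point.
\end{theorem}

\begin{proof}
Recall that the dimension of a finitely generated domain is the transcendence degree of its fraction field over the prime field, plus one in characteristic zero.

Let $\xi=(H,\fr q)$ and $\xi'=(L,\fr r)$ be primitive with $\sr P_\xi\subsetneq\sr P_{\xi'}$. By Corollary~\ref{cor:contain} there is $\eta=(L,\fr s)\preccurlyeq\xi$ with $\fr s\subseteq\fr r$. The ring $R_\eta$ embeds in $R_\xi$ and surjects onto $R_{\xi'}$. So $\dim R_{\xi'}\le\dim R_\xi$, and also $\ell(L)\le\ell(H)$. If both were equalities, then $\fr s=\fr r$ and $\eta$ would be conjugate to $\xi$, contradicting strictness. Thus $\dim R_\xi+\ell(H)$ strictly decreases along any chain, which gives the bound.

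The Burnside ring $A(H)$ contains an element whose mark is $|H|$ at $H$ and $0$ at all proper subgroups \cite[Chapter 1]{tD}. Its image in $T(G/H)$ is killed by every proper restriction, and equals $|H|$ in $\Phi^HT$. This proves the claim about primitivity.

Now let $\xi=(H,\fr q)$ have $|G|\ne0$ in $R_\xi$, and put $d=\dim R_\xi=\dim R_\xi[1/|G|]$. Choose primes $\fr q=\fr q_0\subsetneq\dots\subsetneq\fr q_d$ not containing $|G|$, and subgroups $H=H_0>\dots>H_{\ell(H)}$. The points
\[
(H,\fr q_0),\ \dots,\ (H,\fr q_d),\ (H,\fr q_d)|_{H_1},\ \dots,\ (H,\fr q_d)|_{H_{\ell(H)}}
\]
give an increasing chain of primes. They are primitive and pairwise nonconjugate, so the chain is strict by Theorem~\ref{thm:primitive}.
\end{proof}

For a $G$-set $X$, let $\burn_G[X]$ be the free Tambara functor on one generator at $X$. Its spectrum is a Tambara affine space. Let $r_X(H)$ be the number of $H$-conjugacy classes of pairs $(K,u)$ with $K\le H$ and $u\in X^K$. Let $\RU_G$ be the Tambara functor of complex representation rings, $\RU_G(G/H)=R(H)$.

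\begin{corollary}\label{cor:dim}
For every finite group $G$ and every finite $G$-set $X$,
\[
\dim\burn_G[X]=1+\max_{H\le G}\big(r_X(H)+\ell(H)\big),\qquad
\dim\RU_G=1+\max_{C\le G\text{ cyclic}}\ell(C).
\]
\end{corollary}

\begin{proof}
The group $\burn_G[X](G/H)$ is free on the isomorphism classes of diagrams $X\leftarrow A\to B\to G/H$ with $B$ transitive \cite{tambara}. The proper transfers span the classes in which $B\to G/H$ is not an isomorphism. The remaining classes correspond to finite $H$-sets over $X$, and they multiply by disjoint union. So $\Phi^H\burn_G[X]$ is a polynomial ring over $\ZZ$ on the $r_X(H)$ classes of transitive $H$-sets over $X$. Theorem~\ref{thm:dim}, applied with the zero ideals of these rings, gives the first formula.

A character is determined by its restrictions to cyclic subgroups. Hence, if $H$ is not cyclic, every prime of $R(H)$ contains $\ker\res CH$ for some $C<H$. So primitive points of $\RU_G$ have cyclic subgroups, and they have $\dim R_\xi\le1$. For $C$ cyclic, evaluation of characters at a generator kills proper transfers. Its kernel is a point with $R_\xi$ of characteristic zero and dimension one. Theorem~\ref{thm:dim} gives the second formula.
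\end{proof}

\begin{remark}\label{rem:RU}
By naturality in Theorem~\ref{thm:main}, the map $\Spec(\RU_G)\to\Spec(\burn_G)$ induced by linearization is, as a map of sets, $\Spec(R(G))\to\Spec(A(G))$. It need not be injective. Write $R(C_3)=\ZZ[w]/(w^3-1)$. For $a\in\{2,4\}$, the point $(C_3,(7,w-a))$ gives the prime with values
\[
(7)\text{ at }C_3/e,\qquad\{f\mid f(1)\equiv f(a)\equiv0\bmod7\}\text{ at }C_3/C_3 .
\]
The element $(w-1)(w-2)$ lies in one of these primes and not in the other, while both pull back to $\fr p_{C_3,7}$. Theorem D in the arXiv version of \cite{CMQSV} states that this map is a homeomorphism for $G=C_p$. The example shows that the statement needs correction for $p=3$. None of our proofs uses it.
\end{remark}

\section{Questions for Further Study}\label{sec:further}

Tambara functors can be defined on a profinite group, with levels indexed by the open subgroups, but Theorem~\ref{thm:A} does not carry over. Take $G=\widehat\ZZ$ and $T(G/d\widehat\ZZ)=R(d\widehat\ZZ\times S^1)$, with norms given by tensor induction. An element $y$ of this ring is a function on $d\widehat\ZZ\times\mathbb C^\times$ which factors through a finite quotient in the first variable and is a Laurent polynomial in the second. The character formula for tensor induction gives $(\N{d\widehat\ZZ}Gy)(1,z)=y(d,z^d)$.

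For $z\in\{2,3\}$, let $\fr r_z\subset T(G/G)$ be the kernel of evaluation at $(1,z)$. Suppose $\sr I(G/G)\subseteq\fr r_z$ and $y\in\sr I(G/n\widehat\ZZ)$. Restricting and taking norms, we find that $y(d,z^d)=0$ for all positive multiples $d$ of $n$. Each class in a finite quotient of $n\widehat\ZZ$ contains infinitely many such $d$, so $y=0$. Thus the distinct primes $\fr r_2$ and $\fr r_3$ both determine the zero ideal of $T$. It would be interesting to know what replaces Theorem~\ref{thm:A} here, and whether Lemma~\ref{lem:radical} survives when an element has infinitely many translates.

For finite groups, Theorem~\ref{thm:dim} gives only an upper bound when the maximum occurs solely in characteristics dividing $|G|$. Corollary~\ref{cor:contain} still describes all chains of primes in that case, but we do not know a closed formula for their greatest length.

\end{document}
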